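\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\title{Semihyperbolic graphs of bounded degree can contain expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A metric space is semihyperbolic if its pairs of points can be joined by quasi-geodesics that depend on their endpoints in a Lipschitz way. It is not known whether semihyperbolic groups, or automatic groups, have Yu's property A. We show that the corresponding question for graphs of bounded degree has a negative answer. There is a semihyperbolic graph of bounded degree that contains expanders and has no coarse embedding into any Banach space of nontrivial type. This graph is even quasi-isometric to an absolute Lipschitz retract. It is not a Cayley graph, and the question for groups remains open.
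\end{abstract}

\section{Introduction}

Following Alonso and Bridson~\cite{AB}, call a metric space $(X,d)$ {\bf semihyperbolic} if there is a constant $C$ with the following property. Every pair $x,x'\in X$ is assigned a time $T\ge 0$ and a path $\sigma_{x,x'}:[0,\infty)\to X$, equal to $x$ at time $0$ and to $x'$ from time $T$ on, in such a way that
\begin{align}
C^{-1}|t-t'|-C\le d\big(\sigma_{x,x'}(t),\sigma_{x,x'}(t')\big)&\le C|t-t'|+C && (t,t'\le T),\label{eq:qg}\\
d\big(\sigma_{x,x'}(t),\sigma_{w,w'}(t)\big)&\le C\big(d(x,w)+d(x',w')\big)+C && (t\ge 0).\label{eq:ft}
\end{align}
This is a quasi-isometry invariant form of nonpositive curvature, shared by CAT(0) spaces, hyperbolic spaces and Cayley graphs of biautomatic groups. A related notion comes from Lipschitz extension. The space $X$ is a {\bf $\lambda$-absolute Lipschitz retract} if every metric space containing $X$ isometrically admits a $\lambda$-Lipschitz retraction onto $X$. Equivalently, $X$-valued Lipschitz maps can always be extended, with the Lipschitz constant growing by a factor of at most $\lambda$. When $\lambda=1$ the space is called {\bf injective}. By~\cite{AP}, this happens exactly when every family of closed balls $B(x_i,r_i)$ with $r_i+r_j\ge d(x_i,x_j)$ has a common point. Complete metric trees are injective, and so are products of injective spaces with the maximum metric.

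A basic problem is whether such conditions force good large scale behavior in the presence of bounded geometry. Three properties are of interest: finite asymptotic dimension, Yu's property A, and coarse embeddability into Hilbert space. For graphs of bounded degree each implies the next~\cite{HR,Yu}. Automatic groups appear in Ozawa's list~\cite{Oz} of groups not known to have property A, and~\cite{BCGO} records as open the finiteness of the asymptotic dimension of CAT(0) groups. Consequences of combings for coarse index theory are obtained in~\cite{FO,EW}.

The standard obstruction to all three properties is the presence of expanders. These are known to occur in finitely generated groups~\cite{Gro,Os}, and in fundamental groups of closed aspherical manifolds~\cite{Sap}, but no combing is known for those groups. They also occur in CAT(0) spaces~\cite{Kon}, but those spaces do not have bounded geometry. To our knowledge it was not known whether they can occur in a semihyperbolic graph of bounded degree. We show that they can.

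\begin{thm}\label{thm:main}
There is a connected graph of bounded degree that is semihyperbolic, is quasi-isometric to a proper geodesic absolute Lipschitz retract, contains a sequence of expanders as subgraphs, and admits no coarse embedding into any Banach space of nontrivial type. In particular, it fails property A and has infinite asymptotic dimension.
\end{thm}

We do not settle the problem for groups. What Theorem~\ref{thm:main} shows is that a positive solution must use more than bounded geometry together with \eqref{eq:qg} and \eqref{eq:ft}. It also bears on the theorem of Lang and Schlichenmaier~\cite{LS} that a complete, Lipschitz connected space of finite Nagata dimension is an absolute Lipschitz retract. Even under bounded geometry, being such a retract gives no bound on the dimension.

The graph is built from a tower of finite quotients. Let $\G$ be a group with a finite symmetric generating set $S$, and let $\G=\G_0\supseteq\G_1\supseteq\cdots$ be normal subgroups of $\G$ with $\sup_n[\G_n:\G_{n+1}]<\infty$. Let $\cG$ be the graph with vertex set $\bigsqcup_{n\ge0}\G/\G_n$ and edges
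$$
\g\G_n\sim \g s\G_n\quad(s\in S),\qquad\qquad \g\G_{n+1}\sim\g\G_n .
$$
It is connected and has bounded degree, and its $n$th level is a Cayley graph of $\G/\G_n$. This is a discrete relative of Roe's warped cone~\cite{Roe} over a profinite completion, whose embedding properties were studied by Sawicki~\cite{Saw}. Moving down the levels obviously contracts $\cG$ to its root. The new point is that a linear girth condition gives control at all other base points as well.

\begin{prop}\label{prop:main}
Suppose that $\G$ acts cocompactly by isometries on a proper injective metric space $P$, and that for some $c>0$,
\begin{equation}\label{eq:girth}
d_P(u,\g u)\ge c(n+1)\qquad\text{for all } n\ge 0,\ u\in P \text{ and } \g\in\G_n\setminus\{1\}.
\end{equation}
Then $\cG$ is quasi-isometric to a proper geodesic $205$-absolute Lipschitz retract $Y$, and $\cG\times\Z^2$ is semihyperbolic.
\end{prop}

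To deduce Theorem~\ref{thm:main}, write $Q_n=\G/\G_n$. Suppose that $|Q_n|\to\infty$, and that $B$ is a Banach space for which there is a constant $K$ such that all $n$ and all $F:Q_n\to B$ satisfy
\begin{equation}\label{eq:poincare}
\frac1{|Q_n|^2}\sum_{x,y\in Q_n}\|F(x)-F(y)\|^2\le \frac{K}{|Q_n|}\sum_{x\in Q_n}\sum_{s\in S}\|F(x)-F(xs)\|^2 .
\end{equation}
For a Lipschitz map $F:\cG\to B$, the left hand side of \eqref{eq:poincare} is bounded in $n$. Since $\cG$ has bounded degree, for each $r$ the proportion of pairs in $Q_n$ at $\cG$-distance at most $r$ tends to $0$. So $F$ is not a coarse embedding. The graph $\cG\times\Z^2$ contains $\cG$ isometrically, and it is quasi-isometric to the absolute Lipschitz retract $Y\times\R^2$. It therefore remains to find a tower that satisfies both \eqref{eq:girth} and \eqref{eq:poincare}.

For Hilbert space there is a very concrete one. Let $\G$ be generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. This is a free group of finite index in $SL_2(\Z)$. Let $P$ be its Cayley tree and let $\G_n$ be the kernel of reduction modulo $3^n$. A nontrivial element of $\G_n$ has an off-diagonal entry that is a nonzero multiple of $3^n$, while a word of length $\ell$ has entries of absolute value at most $3^\ell$. As $\G_n$ is normal, its nontrivial elements have translation length at least $\max\{n,1\}$, which gives \eqref{eq:girth}. Selberg's theorem gives \eqref{eq:poincare} for Hilbert space; see~\cite[Chapter 4]{Lub}.

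For general $B$, let $\Lambda$ be the group of $2\times2$ matrices $g$ over the ring of Hamilton quaternions with coefficients in $\Z[1/3]$ that satisfy $gg^*=1$. The underlying algebraic group is compact over $\R$ and is $Sp_4$ over $\Q_3$, so $\Lambda$ is a cocompact lattice in $Sp_4(\Q_3)$. We use two known results.
\begin{itemize}
\item Type-preserving uniform lattices in Euclidean buildings of type $\widetilde C_n$ are Helly groups, and every Helly group acts properly and cocompactly on a proper injective metric space~\cite{CCGHO}. Let $P$ be such a space for $\Lambda$.
\item If $\G$ is a cocompact lattice in $Sp_4(\Q_3)$ and $B$ has nontrivial type, then \eqref{eq:poincare} holds with one constant $K$ for all finite quotients of $\G$. This is the consequence of strong Banach property (T) established by Lafforgue for $SL_3$~\cite{Laf1,Laf2} and extended by Liao~\cite{Liao}.
\end{itemize}
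Regard $\Lambda$ as a group of orthogonal $8\times 8$ matrices over $\Z[1/3]$, and let $\Lambda_n$ be the kernel of reduction modulo $5^n$. Then $[\Lambda_n:\Lambda_{n+1}]\le 5^{64}$. Fix a word metric on $\Lambda$. There is an integer $k$ such that, for every $g$ of word length $\ell$, the matrix $3^{k\ell}(g-1)$ has integer entries, of absolute value at most $2\cdot 3^{k\ell}$. If $g\in\Lambda_n\setminus\{1\}$, this forces $2\cdot3^{k\ell}\ge5^n$. Normality and the \v Svarc--Milnor lemma now give constants $a,b>0$ with $d_P(u,gu)\ge an-b$ for all $u\in P$ and $g\in\Lambda_n\setminus\{1\}$. Hence $\G_n=\Lambda_{n_0+n}$ satisfies \eqref{eq:girth} when $n_0$ is large. Also $|Q_n|\to\infty$, because $\G$ is infinite and $\bigcap_n\G_n=\{1\}$. This proves Theorem~\ref{thm:main}.

\section{Proof of Proposition~\ref{prop:main}}

We will see that a ball in $Y$ is injective whenever its radius is a small fraction of its distance to the root. Such balls carry canonical retractions, which fit together near $Y$. Farther from $Y$ we push everything to the root.

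The canonical retractions come from the following lemma, which is due to Dress~\cite{Dress} and Lang~\cite[Section 3]{Lang}. We include its short proof. For a metric space $(E,D)$, let $\Delta(E)$ be the set of functions $f:E\to\R$ such that $f(\xi)+f(\eta)\ge D(\xi,\eta)$ for all $\xi,\eta\in E$.

\begin{lem}\label{lem:center}
If $E$ is injective, there is a map $\kappa:\Delta(E)\to E$ such that for all $f,g\in\Delta(E)$ and every surjective isometry $\g$ of $E$,
$$
D(\kappa(f),\cdot)\le f,\qquad D(\kappa(f),\kappa(g))\le\sup|f-g|,\qquad \kappa(f\circ\g^{-1})=\g\,\kappa(f).
$$
\end{lem}

\begin{proof}
For $f\in\Delta(E)$ put $f^*(\xi)=\sup_\eta\big(D(\xi,\eta)-f(\eta)\big)$. Then $f^*\le f$ and $f^*(\xi)+f(\eta)\ge D(\xi,\eta)$. So $f\mapsto(f+f^*)/2$ maps $\Delta(E)$ to itself. This map does not increase functions or uniform distances, and it commutes with isometries. The iterates $f_k$ of $f$ are nonnegative and decrease to some $f_\infty\in\Delta(E)$. We have $f_k^*=2f_{k+1}-f_k\to f_\infty$ and $f_k^*\le f_\infty^*\le f_\infty$, so $f_\infty=f_\infty^*$.

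By injectivity there is a point $\zeta$ with $D(\zeta,\cdot)\le f_\infty$. The triangle inequality then gives $f_\infty=f_\infty^*\le D(\zeta,\cdot)$. Thus $f_\infty=D(\zeta,\cdot)$, which determines $\zeta$. Setting $\kappa(f)=\zeta$ gives all three properties.
\end{proof}

\paragraph{The space $Y$.}
Rescale $P$ so that $c=1$ in \eqref{eq:girth}. Let $\mathcal T$ be the metric tree with vertex set $\bigsqcup_n\G/\G_n$ and unit edges $\g\G_{n+1}\sim\g\G_n$, rooted at the single point of $\G/\G_0$. Let $E=\mathcal T\times P$, with the maximum metric $D$. Then $E$ is proper and injective, and $\G$ acts on it diagonally. The {\bf height} $|\xi|$ of $\xi=(p,u)\in E$ is the distance from $p$ to the root. It is $\G$-invariant and $1$-Lipschitz.

Let $\g\ne1$, and let $m$ be the largest integer with $\g\in\G_m$; it exists by \eqref{eq:girth}. By normality, $\g$ fixes every vertex of $\mathcal T$ at level at most $m$, and none at level $m+1$. So $d_{\mathcal T}(p,\g p)=2(|\xi|-m)_+$, while $d_P(u,\g u)\ge m+1$. Therefore
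\begin{equation}\label{eq:displace}
D(\xi,\g\xi)\ge\max\big\{1,\tfrac23|\xi|\big\}\qquad(\xi\in E,\ \g\neq 1).
\end{equation}
In particular the action is free and proper, and the quotient metric $\bar D$ on $\G\backslash E$ is attained by a pair of lifts. Define
$$
d(y,y')=\min\big\{\bar D(y,y'),\ |y|+|y'|\big\}\qquad(y,y'\in\G\backslash E).
$$
Since height is $1$-Lipschitz, $d$ satisfies the triangle inequality. It collapses the compact set $\G\backslash P$ of points of height $0$ to a single point $o$, and it separates all other pairs. Let $Y$ be the resulting metric space, and write $[\xi]\in Y$ for the image of $\xi\in E$. The space $Y$ is proper and geodesic, and $d(y,o)=|y|$.

Fix $u_0\in P$. By the \v Svarc--Milnor lemma, $(v,\g)\mapsto(v,\g u_0)$ is an equivariant quasi-isometry from the product of the graph $\mathcal T$ and the Cayley graph of $\G$ to $E$. It descends to a quasi-isometry of the quotients by $\G$. The first quotient is $\cG$, through the identification $(g\G_n,\g)\mapsto g^{-1}\g\G_n$. Moreover $d\le\bar D\le d+\operatorname{diam}(\G\backslash P)$. Hence $Y$ is quasi-isometric to $\cG$.

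We need two properties of $Y$. The first concerns closed balls:
\begin{equation}\label{eq:chart}
\text{if $h=|\xi|>0$, then $\eta\mapsto[\eta]$ is an isometry of $B_E(\xi,h/6)$ onto $B_Y([\xi],h/6)$.}
\end{equation}
Indeed, for $\eta,\eta'\in B_E(\xi,h/6)$ and $\g\ne1$, inequality \eqref{eq:displace} gives
$$
D(\eta,\g\eta')\ge \tfrac23h-\tfrac13h\ge D(\eta,\eta'),
$$
and also $|\eta|+|\eta'|\ge\frac53h>D(\eta,\eta')$. So the map preserves distances. If $d([\xi],y)\le h/6$, then this distance is less than $h+|y|$, so it is realized by a lift of $y$. Thus the map is onto.

For the second property, let $s\ge0$. Move each point of $\mathcal T$ a distance $s$ toward the root, stopping if the root is reached, and keep the $P$-coordinate fixed. This is an equivariant $1$-Lipschitz map of $E$ that does not increase heights. It induces a map $\Phi_s:Y\to Y$, with $\Phi_0$ the identity and
\begin{equation}\label{eq:flow}
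|\Phi_s(y)|=(|y|-s)_+,\qquad d\big(\Phi_s(y),\Phi_{s'}(y')\big)\le d(y,y')+|s-s'|.
\end{equation}

\paragraph{A retraction near $Y$.}
Let $(Z,d)$ be any metric space containing $Y$. For $z\in Z$ put $|z|=d(z,o)$ and $\delta(z)=d(z,Y)$, and let
$$
U=\big\{z\in Z:\ \delta(z)<|z|/100\big\}.
$$
We construct $\pi:U\to Y$ such that for all $z,z'\in U$,
\begin{equation}\label{eq:pi}
d(\pi(z),z)\le3\delta(z),\qquad\text{and}\qquad d(\pi(z),\pi(z'))\le2d(z,z')\quad\text{if } d(z,z')\le |z|/100 .
\end{equation}

A {\bf lift} of a set $A\subseteq Y$ is an isometric embedding $\tau:A\to E$ with $[\tau(y)]=y$ for all $y\in A$. Fix $z\in U$. Since $Y$ is proper, there is $y_0\in Y$ with $d(z,y_0)=\delta(z)$, and $|y_0|\ge 0.99|z|$. Put
$$
A_z=\{y\in Y:\ d(z,y)\le3\delta(z)\}\subseteq B_Y(y_0,4\delta(z))\subseteq B_Y(y_0,|y_0|/6).
$$
By \eqref{eq:chart}, $A_z$ has a lift. Two lifts of $A_z$ that agree at $y_0$ take values in a common ball on which $[\cdot]$ is injective, so they coincide. Hence the lift of $A_z$ is unique up to the action of $\G$.

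For any set $A\supseteq A_z$ and any lift $\tau$ of $A$, define
$$
f_{z,\tau}(\xi)=\inf_{y\in A}\big\{2d(z,y)+D(\tau(y),\xi)\big\}\qquad(\xi\in E).
$$
Since $2d(z,y)+2d(z,y')\ge d(y,y')=D(\tau(y),\tau(y'))$, this function lies in $\Delta(E)$. If $y\in A\setminus A_z$, then $d(y,y_0)\le d(z,y)+\delta(z)$ gives
$$
2d(z,y)+D(\tau(y),\xi)\ge d(z,y)-\delta(z)+D(\tau(y_0),\xi)\ge 2d(z,y_0)+D(\tau(y_0),\xi).
$$
So $f_{z,\tau}$ depends only on the restriction of $\tau$ to $A_z$. By the equivariance in Lemma~\ref{lem:center}, the point
$$
\pi(z)=\big[\kappa(f_{z,\tau})\big]
$$
is therefore independent of $A$ and $\tau$. We have $d(\pi(z),y_0)\le f_{z,\tau}(\tau(y_0))\le2\delta(z)$, which gives the first inequality in \eqref{eq:pi}.

Now let $z'\in U$ satisfy $d(z,z')\le|z|/100$. Then $\delta(z')\le|z|/50$. Every point of $A_{z'}$ is within distance
$$
3\delta(z')+d(z,z')+\delta(z)\le0.08|z|<|y_0|/6
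$$
of $y_0$. So a single lift $\tau$ of $B_Y(y_0,|y_0|/6)$ computes both $\pi(z)$ and $\pi(z')$. For this lift, $\sup|f_{z,\tau}-f_{z',\tau}|\le2d(z,z')$. The second inequality in \eqref{eq:pi} now follows from Lemma~\ref{lem:center}.

\paragraph{The global retraction.}
Define $R:Z\to Y$ by
$$
R(z)=\begin{cases}\Phi_{203\,\delta(z)}(\pi(z))&\text{if } z\in U,\\ o&\text{if } z\notin U.\end{cases}
$$
Since $Y\setminus\{o\}\subseteq U$, the first inequality in \eqref{eq:pi} shows that $R$ is the identity on $Y$. By \eqref{eq:flow} and \eqref{eq:pi},
$$
|R(z)|\le \psi(z):=\big(|z|-200\,\delta(z)\big)_+\qquad(z\in Z).
$$
The function $\psi$ is $201$-Lipschitz and vanishes outside $U$. Let $z,z'\in Z$. There are three cases.
\begin{itemize}
\item If one of the points, say $z'$, lies outside $U$, then $d(R(z),R(z'))\le\psi(z)-\psi(z')\le201\,d(z,z')$.
\item If both lie in $U$ and $d(z,z')>|z|/100$, then $d(R(z),R(z'))\le|z|+|z'|\le201\,d(z,z')$.
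\item If both lie in $U$ and $d(z,z')\le|z|/100$, then \eqref{eq:flow} and \eqref{eq:pi} give $d(R(z),R(z'))\le(2+203)\,d(z,z')$.
\end{itemize}
Hence $Y$ is a $205$-absolute Lipschitz retract.

\paragraph{The quasi-geodesics.}
Retracting straight segments onto $Y$ gives paths that satisfy \eqref{eq:ft}. These paths may pause or backtrack, so they need not satisfy the lower bound in \eqref{eq:qg}. The two extra coordinates are used to repair this. By quasi-isometry invariance~\cite{AB}, it suffices to treat $W=Y\times\R^2$ with the metric
$$
d_W\big((y,v),(y',v')\big)=d(y,y')+\|v-v'\|_1 .
$$

For points $a,a'$ of a normed space and $t\ge 0$, let $[a,a'](t)$ be the point of the segment from $a$ to $a'$ at distance $\min\{t,\|a-a'\|\}$ from $a$. Then
\begin{equation}\label{eq:segments}
\big\|[a,a'](t)-[b,b'](t)\big\|\le2\big(\|a-b\|+\|a'-b'\|\big).
\end{equation}
To see this, compare the two segments at the affine parameter of the point on the longer one. Then move along the shorter one, by at most the difference of the two lengths. Embed $Y$ isometrically in $\ell_\infty(Y)$, let $R$ be the retraction constructed above, and put $\beta_{y,y'}(t)=R([y,y'](t))$.

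Given $x=(y,v)$ and $x'=(y',v')$ in $W$, let $\ell=d(y,y')$. Let $m\in\R^2$ be the coordinatewise maximum of $v$ and $v'$, and let $e_1,e_2$ be the standard basis. The $\R^2$-coordinate of $\sigma_{x,x'}$ runs at unit $\ell_1$-speed along the six sides of the polygonal path
$$
v\ \longrightarrow\ m\ \longrightarrow\ m+\ell e_1\ \longrightarrow\ m+\ell e_1+\ell e_2\ \longrightarrow\ m+\ell e_2\ \longrightarrow\ m\ \longrightarrow\ v',
$$
and then stops. Let $t_i$ be the time at which side $i$ ends, with $t_0=0$ and $T=t_6$. The $Y$-coordinate at time $t$ is $\beta_{y,y'}((t-t_2)_+)$. It equals $y$ on sides $1$ and $2$, and it equals $y'$ on sides $4$, $5$ and $6$.

This path is $206$-Lipschitz. The side vectors $w_i$ and the times $t_i$ are Lipschitz functions of $(x,x')$, with absolute constants. The $\R^2$-coordinate at time $t$ is
$$
v+\sum_{i=1}^6[0,w_i]\big((t-t_{i-1})_+\big).
$$
Thus \eqref{eq:segments}, applied to both coordinates, gives \eqref{eq:ft}.

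It remains to prove the lower bound in \eqref{eq:qg}. Let $0\le t<t'\le T$. Let $q,q'$ be the $\R^2$-coordinates at these times, and let $\rho=d_W(\sigma_{x,x'}(t),\sigma_{x,x'}(t'))$. Both planar coordinates are nondecreasing on $[0,t_3]$ and nonincreasing on $[t_3,T]$. Also, sides $3$ and $4$ are parallel to different axes. So $\rho\ge\|q-q'\|_1=t'-t$ whenever $t$ and $t'$ both lie in one of the intervals $[0,t_3]$, $[t_3,T]$ or $[t_2,t_4]$.

In the remaining cases $t<t_3<t'$, and either $t<t_2$ or $t'>t_4$. We claim that $\rho\ge\ell$. If $t<t_2$, the two $Y$-coordinates are $y$ and $y'$. Otherwise $t$ is on side $3$ and $t'>t_4$, so the first coordinates of $q$ and $q'$ differ by at least $\ell$. This proves the claim.

Put $\hat q=q$ if $t\le t_1$ and $\hat q=m$ otherwise. Likewise put $\hat q'=q'$ if $t'\ge t_5$ and $\hat q'=m$ otherwise. Then $\|q-\hat q\|_1\le 2\ell$ and $\|q'-\hat q'\|_1\le2\ell$. The vectors $m-v$ and $m-v'$ have disjoint supports, so
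$$
t'-t\le\|m-\hat q\|_1+\|m-\hat q'\|_1+4\ell=\|\hat q-\hat q'\|_1+4\ell\le\|q-q'\|_1+8\ell\le9\rho .
$$
This proves \eqref{eq:qg}, and with it Proposition~\ref{prop:main}. \qed

\begin{remark}
For the tower in $SL_2(\Z)$, the vertex set of $\cG$ is $\bigsqcup_n SL_2(\Z/3^n\Z)$ and the space $Y$ is two-dimensional. In this case $\cG$ contains expanders isometrically, namely the balls $\cG_n$ of radius $n$ about the root. Reduction modulo $3^n$ is a $1$-Lipschitz retraction of $\cG$ onto $\cG_n$, so $\cG_n$ is isometrically embedded.

To check expansion, let $F:\cG_n\to\R$ have mean zero on the top level $Q_n$. Let $\mathcal E$ be the sum of its squared increments over the edges of $\cG_n$. For a vertex below the top level, let $AF$ be the average of $F$ over its children, of which there are at least $24$. By Jensen's inequality, $\|F-AF\|_{\ell_2(\cG_{n-1})}\le\sqrt{\mathcal E}$ and $\|AF\|_{\ell_2(\cG_{n-1})}\le24^{-1/2}\|F\|_{\ell_2(\cG_n)}$. By \eqref{eq:poincare}, $\|F\|_{\ell_2(Q_n)}\le\sqrt{K\mathcal E}$. Therefore
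$$
\big(1-24^{-1/2}\big)\,\|F\|_{\ell_2(\cG_n)}\le\big(1+\sqrt K\big)\sqrt{\mathcal E},
$$
which is a spectral gap for $\cG_n$ that is uniform in $n$. \fin
\end{remark}

\begin{remark}
The construction has two limitations. The paths $\sigma_{x,x'}$ are not geodesics and the retraction constant exceeds $1$, so it gives no counterexample among CAT(0) spaces or Helly graphs. Also, the root is essential: it is where the cycles of the expanders are contracted. We do not know how to obtain a vertex-transitive example. \fin
\end{remark}

\end{document}
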